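\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Quantum Recurrences of All Orders in Periodically Driven Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the full recurrences of a wave packet near a nonlinear resonance of a
periodically driven well, in the semiclassical limit and up to any power of $1/\hbar$ in
time. When the resonance holds about $R$ levels and the packet covers $\sigma$ of them, the
recurrence of order $j$ is governed by the sharp condition $\sigma^{j+1}\ll R$. Packets with
$\sigma\gg R^{1/3}$ have no recurrence after their collapse, even a partial one. We give the
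recurrence times and their interdependence without expanding in the ratio of modulation to
detuning, and apply the results to power law potentials.
\end{abstract}

\maketitle

\section{Introduction}

A localized excitation in an anharmonic well circles its classical orbit for some time and
then disperses. Since its spectrum is discrete, the phases of its components can line up
again. Each derivative of the energy with respect to the quantum number supplies a time scale
on which this may happen: the classical period, the revival time, the super-revival time, and
so on. A time scale alone does not tell us whether the packet returns.

For undriven systems this hierarchy is described in
Refs.~\cite{AP,Bluhm,Leichtle,Knospe,Robinett}. Combescure and Robert~\cite{CR} and
Labl\'ee~\cite{Lablee} proved that sufficiently narrow packets revive. For a driven system,
secular averaging replaces the motion near a resonance by a quantum
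pendulum~\cite{BZ,Flatte}, and revival times were computed on this basis in
Refs.~\cite{SASS,SF}. Saif~\cite{Saif} obtained the classical period and the revival time to
second order in the modulation, found linear relations between them, and applied these to
power law potentials; see also Ref.~\cite{Iqbal}. Ayub, Naseer and Saif~\cite{Ayub} added the
super-revival time and an expansion about the center of the resonance. Doncheski and
Robinett~\cite{DR} treated the pendulum itself by fourth order expansions and numerically.
These calculations for driven systems use truncated Mathieu series. They do not bound the
effect of the discarded terms over a revival time, and they do not decide at which of the time
scales a recurrence takes place.

Here we work with the full Schr\"odinger equation. Our main result, Theorem~\ref{th:main},
locates the full recurrences at all times up to $\hbar^{-L}$, for arbitrary $L$. It gives the
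sharp limit on the width of the packet for each order of recurrence, and it shows that the
autocorrelation vanishes between the allowed windows of time. The result has no exceptional
orbits away from the separatrix and the island center, because no derivative of the pendulum
energy with respect to the action has a zero (Theorem~\ref{th:sign}). We also replace the
relation of Ref.~\cite{Saif} for weak nonlinearity by a law that holds inside and outside the
resonance islands, and prove that the earlier relation is a strict lower bound for the revival
time outside them.

In Sec.~II we state the assumptions. In Sec.~III we construct the quasi-energies and control
the evolution. Section~IV contains the recurrence times and the classification of
recurrences. Their interdependence is the subject of Sec.~V, and Sec.~VI treats power law
potentials.

\section{Periodically Driven Systems near a Resonance}

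In scaled variables the Hamiltonian is
\begin{equation}
H(t)=H_0+\lambda W(z)\sin t,\qquad H_0=\frac{p^2}{2}+V_1(z),\qquad p=-i\hbar\partial_z .
\end{equation}
We take $V_1\ge0$ and $W$ real and smooth, with $W^2\le C(1+V_1)$. Then $H(t)$ is self-adjoint
on the domain of $H_0$ and has a unitary propagator $U(t)$, with $U(0)=1$~\cite{RS}.

Let $(\theta,I)$ be action-angle variables for a family of regular closed orbits of the
undriven system, with energy $H_0(I)$. At the $N$th resonance we assume
\begin{equation}
H_0'(I_N)=\frac1N,\qquad \zeta=H_0''(I_N)\neq0,\qquad
V=\left|\frac1{2\pi}\int_0^{2\pi}W(\theta,I_N)e^{-iN\theta}d\theta\right|\neq0 .
\label{eq:res}
\end{equation}
We let $\hbar\to0$, with
\begin{equation}
\hbar^{2-a}\le\lambda\le\hbar^{a}
\label{eq:range}
\end{equation}
for some fixed $a\in(0,1)$, which may be arbitrarily small. The lower bound says that the
resonance holds many levels. Its width in action, the effective Planck constant, and our
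error parameter are
\begin{equation}
\ep=(\lambda V/|\zeta|)^{1/2},\qquad h=\hbar/\ep,\qquad \delta=\ep+h=O(\hbar^{a/2}).
\end{equation}
We write $X\ll Y$ when $X/Y\to0$, and $X\asymp Y$ when $X/Y$ stays between two positive
constants. We fix $L$ and observe the system once per period of the resonant orbit. Thus an
\emph{observation time} is a multiple of $2\pi N$ in $[0,\hbar^{-L}]$.

In the variable $P\approx(I-I_N)/\ep$ the resonance will be described by the pendulum
\begin{equation}
g(\theta,P)=\tfrac12P^2-\cos N\theta .
\label{eq:pend}
\end{equation}
An orbit of energy $g=G$ lies inside one of $N$ islands if $|G|<1$, and outside them if $G>1$.
We write its action $(2\pi)^{-1}\oint P\,d\theta$ as $J/\nu$, where $\nu=N$ inside and $\nu=1$
outside. In terms of the complete elliptic integrals $K$ and $E$ of modulus $\kappa$,
\begin{align}
\text{inside:}&& \kappa^2&=\frac{1+G}{2},& J&=\frac8\pi\left[E-(1-\kappa^2)K\right],&
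\frac{dJ}{dG}&=\frac{2K}{\pi},\label{eq:in}\\
\text{outside:}&& \kappa^2&=\frac{2}{1+G},& J&=\frac{4E}{\pi\kappa},&
\frac{dJ}{dG}&=\frac{\kappa K}{\pi}.\label{eq:out}
\end{align}
The inverse function is $G(J)$. We fix one island, or one of the two outer regions, and a
compact interval $\Lambda$ of values of $J$ in it. This interval excludes the separatrix and
the island center. The number of levels per unit of $J$ is
\begin{equation}
R=\frac1{\nu h}=\frac{1}{\nu\hbar}\left(\frac{\lambda V}{|\zeta|}\right)^{1/2}.
\end{equation}
Although $\lambda$ is small, its effect is not: the ratio of the resonance width to the
distance from resonance stays of order one.

\section{Quasi-Energies and Quasi-Energy States}

\subsection{Action-angle variables in quantum mechanics}

We use the Weyl calculus $\Op_h$ on the line and on the circle $\T$~\cite{Zworski}, and put
$\hat n=-i\partial_\theta$ on $\T$. A \emph{symbol} is a function whose derivatives of all
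orders are bounded uniformly in $\hbar$. For functions on phase space, $b=O(\eta)$ means that
$b/\eta$ is a symbol. A vector or operator is \emph{negligible} if its norm is $O(\hbar^M)$,
with $M=L+4$. Two operators agree \emph{on} a compact set of phase space if their difference
becomes negligible when multiplied by $\Op_h(\chi)$, for a fixed cutoff $\chi$ equal to one
near the set.

If $X$ is self-adjoint with symbol $O(\eta)$, then $(i/h)[X,\cdot\,]$ gains a factor $\eta$ on
symbols. Taylor's formula with integral remainder therefore gives, in operator norm,
\begin{equation}
e^{iX/h}Be^{-iX/h}=\sum_{l<n}\frac1{l!}\left(\frac ih\,\mathrm{ad}_X\right)^lB+O(\eta^n),
\qquad B=\Op_h(b).
\label{eq:lie}
\end{equation}
When $\eta=O(\hbar^{a/2})$ the remainder is negligible for large fixed $n$. In particular, such
a conjugation preserves the supports of symbols up to negligible terms.

We need the standard quantization of action-angle variables~\cite{CdV,VuNgoc}. Let $\Phi$ be
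the action-angle map on an annulus of regular closed orbits in the phase space of the line or
the circle, and let $Z$ be a compact subannulus. Then there is a uniformly bounded Fourier
integral operator $F$ defined on $L^2(\T)$, with smooth compactly supported kernel and localized
in the annulus, such that
\begin{equation}
FF^*=1\ \text{ on }Z,\qquad F^*F=1\ \text{ and }\ \Op_h(b)F=F\Op_h(\tilde b)\ \text{ on }\Phi(Z).
\label{eq:egorov}
\end{equation}
Here $b$ is any symbol, and $\tilde b=b\circ\Phi^{-1}+O(h)$ depends locally on $b$ and is real
when $b$ is real. The Maslov shift of the action is part of the term $O(h)$. The next lemma is
the usual averaging argument for perturbations whose size is a power of $h$; compare
Ref.~\cite{HS}.

\begin{lemma}\label{lem:nf}
Let the orbits in the annulus be those of a Hamiltonian $b_0$, with energy $e_0(I)$. Let $b$ be
real with $b=b_0+O(\eta)$, where $h\le\eta=O(\hbar^{a/2})$. Then $F$ can be chosen so that
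$\Op_h(b)F=Fe(h\hat n)$ on $\Phi(Z)$, with a real function $e=e_0+O(\eta)$. The properties
(\ref{eq:egorov}) persist with $O(\eta)$ in place of $O(h)$.
\end{lemma}

\begin{proof}
Suppose that near $\Phi(Z)$ the transformed symbol is $e(I)+r$, with $e=e_0+O(\eta)$ and
$r=O(\eta^n)$. This holds at first with $n=1$. Let $\bar r(I)$ be the angular mean of $r$.
Since $e_0'\ne0$, there is a real symbol $x=O(\eta^n)$ with $e_0'\partial_\theta x=r-\bar r$ near
$\Phi(Z)$. Replace $F$ by $Fe^{-i\Op_h(x)/h}$. By Eq.~(\ref{eq:lie}) the new symbol is
$e+\bar r+O(\eta^{n+1})$. After finitely many steps the remainder is negligible.
\end{proof}

\subsection{Reduction of the driven system}

We first apply Lemma~\ref{lem:nf} to $H_0$ near $I_N$, with Planck constant $\hbar$ and
$\eta=\hbar$. The symbols of $H_0$ and $W$ may be cut off outside the annulus. We obtain an
operator $F_1$ which transforms $H(t)$ into
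\begin{equation}
\tilde H_0(\hbar\hat n)+\lambda\sin t\,\Op_\hbar(\tilde W),\qquad
\tilde H_0=H_0(I)+O(\hbar),\quad \tilde W=W(\theta,I)+O(\hbar).
\end{equation}

Let $n_*$ be an integer nearest to $I_N/\hbar$, and put $I_*=\hbar n_*$ and
$\cE_*=\tilde H_0(I_*)$. We pass to the moving frame by means of
\begin{equation}
S(t)=e^{-i\cE_*t/\hbar}\,e^{in_*\theta}\,e^{-it\hat n/N}.
\end{equation}
With $\hat P=h\hat n$, the Hamiltonian in this frame is exactly the $h$-quantization of
\begin{equation}
\tilde H_0(I_*+\ep P)-\cE_*-\frac{\ep P}{N}
+\lambda\sin t\;\tilde W\!\left(\theta+\frac tN,\,I_*+\ep P\right).
\end{equation}
We have $\tilde H_0'(I_*)=1/N+O(\hbar)$ and $\hbar\ep=\ep^2h$. For bounded $P$ this symbol is
therefore
\begin{equation}
\zeta\ep^2\left[\frac{P^2}{2}+\frac{\operatorname{sgn}\zeta}{V}\sin t\;
W\!\left(\theta+\frac tN,I_N\right)+O(\delta)\right].
\label{eq:bracket}
\end{equation}
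Only the harmonics $\pm N$ of $W$ survive the mean over $0\le t\le2\pi N$. With a suitable
origin of $\theta$, the mean of the bracket is $g+O(\delta)$.

Choose a cutoff $\chi_1(P)$ equal to one near the orbits with $J\in\Lambda$, and a cutoff
$\chi_2(P)$ equal to one near the support of $\chi_1$. Let $Q(t)$ be the quantization of
$\chi_2$ times the bracket. On the range of $\chi_1(\hat P)$ the Schr\"odinger equation is
$ih\partial_tv=\zeta\ep Q(t)v$, up to negligible terms.

We now remove the time dependence to all orders. Consider
$-ih\partial_t+\ep B_0+\ep^nB(t)$, where $B_0$ and $B(t)$ quantize real symbols and $B$ has
period $2\pi N$ and mean $\bar B$. The operator $X(t)=\ep^n\int_0^t(B-\bar B)\,dt'$ is periodic
and vanishes at $t=0$. Conjugation as in Eq.~(\ref{eq:lie}) adds to $-ih\partial_t$ the term
\begin{equation}
-\int_0^1e^{isX/h}(\partial_tX)e^{-isX/h}ds=-\ep^n(B-\bar B)+O(\ep^{2n}),
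\end{equation}
and changes the other terms by symbols $O(\ep^{n+1})$. The result has the same form with $n+1$
in place of $n$. Starting from $n=1$, we obtain in finitely many steps a periodic unitary
$Y(t)$, with $Y(0)=1$, such that
\begin{equation}
Y^*\left(-ih\partial_t+\zeta\ep Q(t)\right)Y=-ih\partial_t+\zeta\ep\bar Q,\qquad
\bar Q=\Op_h\big(\chi_2g+O(\delta)\big),
\label{eq:avg}
\end{equation}
up to a negligible term.

Finally we apply Lemma~\ref{lem:nf} to $\bar Q$, with $\eta=\delta$, on a neighborhood of
$\Lambda$. This gives an operator $F_2$ and a function $G_\hbar=G+O(\delta)$. If $|m\rangle$ is
the $m$th Fourier mode in the pendulum angle $\varphi$ and $m/R\in\Lambda$, then
$(\bar Q-G_\hbar(m/R))F_2|m\rangle$ is negligible. Set
\begin{equation}
\psi_m(t)=e^{-i\zeta\ep G_\hbar(m/R)t/h}\,F_1S(t)\chi_1(\hat P)Y(t)F_2|m\rangle,
\qquad u_m=\psi_m(0).
\end{equation}
Conjugation by $Y$ preserves supports, so $1-\chi_1(\hat P)$ and $[Q,\chi_1(\hat P)]$ are
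negligible on $YF_2|m\rangle$. The factor $\chi_1$ confines the action to
$|I-I_N|=O(\ep)$, where the identities for $F_1$ hold. Hence
$(i\hbar\partial_t-H(t))\psi_m(t)$ and $\langle u_m|u_{m'}\rangle-\delta_{mm'}$ are negligible,
uniformly in $m$, $m'$ and $t$. Duhamel's formula gives
$\|U(t)u_m-\psi_m(t)\|\le Ct\hbar^{M-1}$. At observation times $Y(t)=e^{-it\hat n/N}=1$, and
there are at most $O(1/\hbar)$ values of $m$. We have proved the following.

\begin{theorem}\label{th:red}
Let $\psi=\sum c_mu_m$, where $m/R\in\Lambda$ and the weights $\rho_m=|c_m|^2$ sum to one.
Then $\|\psi\|=1+O(\hbar)$ and, uniformly in the $c_m$ and in the observation time $t$,
\begin{equation}
A(t)\equiv\langle\psi|U(t)\psi\rangle=\sum_m\rho_me^{-i\cE_mt/\hbar}+O(\hbar),\qquad
\cE_m=\cE_*+\zeta\ep^2G_\hbar(m/R).
\label{eq:auto}
\end{equation}
Every derivative of $G_\hbar-G$ is $O(\delta)$ on a neighborhood of $\Lambda$.
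\end{theorem}

The $u_m$ need not be exact Floquet states. They behave as such up to the time $\hbar^{-L}$.

\section{The Recurrence Times of All Orders}

\subsection{The time scales}

A zero of $G'''$ would allow unusually broad packets to revive, and zeros of higher derivatives
would affect the later recurrences in the same way. We show that there are none. We use the
elliptic nome $q\in(0,1)$ as a coordinate, as was done for the normal form of the pendulum in
Ref.~\cite{GG}.

Let $\vartheta_2=\sum q^{(n+1/2)^2}$, $\vartheta_3=\sum q^{n^2}$ and
$\vartheta_4=\sum(-1)^nq^{n^2}$, with sums over $n\in\Z$. Put
$\Pi=\prod_{n\ge1}(1-q^{2n})^{-12}$. The classical identities that we need are~\cite{Borwein}
\begin{equation}
\kappa^2=\frac{\vartheta_2^4}{\vartheta_3^4},\quad
1-\kappa^2=\frac{\vartheta_4^4}{\vartheta_3^4},\quad
K=\frac\pi2\vartheta_3^2,\quad
q\frac{d\kappa^2}{dq}=\kappa^2(1-\kappa^2)\vartheta_3^4,\quad
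(\vartheta_2\vartheta_3\vartheta_4)^4=\frac{16q}{\Pi}.
\end{equation}
Inside an island, Eq.~(\ref{eq:in}) gives $G'=\vartheta_3^{-2}$ and
$dG/dq=32/(\Pi\vartheta_3^8)$, where primes denote derivatives with respect to $J$. Therefore
\begin{equation}
\frac{d}{dJ}=\frac{\Pi\vartheta_3^6}{32}\frac{d}{dq},\qquad
-G''=\frac{\Pi}{64}\frac{d\vartheta_3^4}{dq}.
\label{eq:thin}
\end{equation}
Outside, Eq.~(\ref{eq:out}) gives $G'=2\vartheta_2^{-2}$ and $dG/dq=-32/(\Pi\vartheta_2^8)$, so
that
\begin{equation}
-\frac{d}{dJ}=\frac{\Pi\vartheta_2^6}{16}\frac{d}{dq},\qquad
G''=\frac{\Pi}{16}\frac{d\vartheta_2^4}{dq}.
\label{eq:thout}
\end{equation}
Consider the power series in $q^{1/2}$ that converge for $0<q<1$ and have nonnegative
coefficients, infinitely many of them positive. The expressions for $\mp G''$ above belong to
this class, and both differential operators map the class into itself. Induction gives the
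following result.

\begin{theorem}\label{th:sign}
On every orbit other than the separatrix and the island center, $G'>0$. For all $j\ge2$ we have
$G^{(j)}<0$ inside the islands and $(-1)^jG^{(j)}>0$ outside them.
\end{theorem}

Let the packet be centered at the integer $m_0$, with $J=m_0/R\in\Lambda$, and let $D$ be the
forward difference in $m$. By Theorems~\ref{th:red} and~\ref{th:sign}, for each fixed $j\ge1$,
\begin{equation}
T_j\equiv\frac{2\pi\hbar}{|D^j\cE_{m_0}|}
=\frac{2\pi\hbar R^j}{\lambda V|G^{(j)}(J)|}\,[1+O(\delta)]\asymp\frac{R^{j-1}}{\ep}.
\label{eq:Tj}
\end{equation}
Equations (\ref{eq:thin}) and (\ref{eq:thout}) make all these times explicit. In the convention
of Ref.~\cite{Saif} the $j$th time scale is $j!\,T_j$. In particular
$T_\lambda^{(cl)}=T_1$ and $T_\lambda^{(Q)}=2T_2$.

\subsection{The recurrences that occur}

Let $1\ll\sigma\ll R$. We call $\psi$ a \emph{packet of width} $\sigma$ if its weights,
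extended by zero, satisfy
\begin{equation}
\sum_m|\rho_{m+1}-\rho_m|\le\frac{C_0}{\sigma},\qquad \sum_m|m-m_0|\,\rho_m\le C_0\sigma
\label{eq:packet}
\end{equation}
with a fixed $C_0$. Gaussian and rectangular distributions are examples. A \emph{full
recurrence} is a choice of observation times $t=t(\hbar)$ for which $|A(t)|\to1$.

\begin{theorem}\label{th:main}
Consider a packet of width $\sigma$. Below, $t$ is an observation time, $j$ is fixed, and the
integer $l$ may depend on $\hbar$.
\begin{enumerate}
\item[(a)] Let $j\ge1$, $l\ge1$, $2lT_j\le\hbar^{-L}$ and $\ep\sigma\ll1$. If
\begin{equation}
l\,\sigma^{j+1}\ll R,
\label{eq:crit}
\end{equation}
then there is a full recurrence at a time $t=(l+o(1))T_j$.
\item[(b)] There are no other full recurrences. If $|A(t)|\to1$ along a sequence $\hbar\to0$,
then along a subsequence either $t\ll T_1$, or $t=(l+o(1))T_j$ with $j,l\ge1$ satisfying
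(\ref{eq:crit}).
\item[(c)] Let $j\ge2$. Then $A(t)\to0$ whenever $T_j/\sigma^j\ll t\ll T_j$. If
$\sigma^{j+1}\gg R$, then $A(t)\to0$ for all observation times $t\gg T_j/\sigma^j$.
\end{enumerate}
Part (c) requires only the first condition in (\ref{eq:packet}).
\end{theorem}

Thus the revival has the threshold $\sigma\sim R^{1/3}$, the super-revival has the threshold
$\sigma\sim R^{1/4}$, and so on. The recurrences of order $j$ begin at $T_j$ and end at about
$T_{j+1}/\sigma^{j+1}$. A packet with $\sigma\gg R^{1/3}$ collapses on the scale
$T_2/\sigma^2$ and does not come back before $\hbar^{-L}$.

The condition $\ep\sigma\ll1$ in (a) ensures that a recurrence is not missed between two
observations. For $j\ge2$ and $\lambda\le\hbar^{1/2}$ it follows from (\ref{eq:crit}).

The proof uses a form of van der Corput's derivative test.

\begin{lemma}\label{lem:vdc}
Fix $j\ge2$ and $C$. Let $f$ be real and smooth on $[0,s]$, with $\mu\le|f^{(j)}|\le C\mu$. If
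$\mu\to0$ and $\mu s^j\to\infty$, then $\Sigma=\sum_{0\le n<s}e^{2\pi if(n)}=o(s)$, uniformly in
$f$.
\end{lemma}

\begin{proof}
For $j=2$ this follows from the bound $\Sigma=O(s\mu^{1/2}+\mu^{-1/2})$, which is Theorem~5.9
of Ref.~\cite{Titch}. For $j>2$ the hypotheses allow an integer $B$ with
\[
\max\{1,\ 1/(\mu s^{j-1})\}\ll B\ll\min\{s,\ 1/\mu\}.
\]
Van der Corput's inequality, Lemma~5.10 of Ref.~\cite{Titch}, states that
\[
|\Sigma|^2\le C'\Big(\frac{s^2}{B}+\frac sB\sum_{1\le d<B}|\Sigma_d|\Big),\qquad
\Sigma_d=\sum_{0\le n<s-d}e^{2\pi i[f(n+d)-f(n)]}.
\]
Fix $\eta>0$. For $\eta B\le d<B$, the derivative of order $j-1$ of the phase in $\Sigma_d$ has
modulus between $d\mu$ and $Cd\mu$. Also $d\mu\to0$ and $d\mu(s-d)^{j-1}\to\infty$. By
induction these $\Sigma_d$ are uniformly $o(s)$. The remaining ones are $O(s)$, so
$\limsup|\Sigma|^2/s^2=O(\eta)$. Now let $\eta\to0$.
\end{proof}

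\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $f(m)=t\cE_m/2\pi\hbar$, which Eq.~(\ref{eq:auto}) defines for real $m$. For each fixed
$n\ge1$ and for $m/R$ near $\Lambda$, Theorems~\ref{th:red} and~\ref{th:sign} give
\begin{equation}
|f^{(n)}(m)|\asymp t/T_n,\qquad |D^nf(m_0)|=t/T_n,\qquad T_{n+1}\asymp RT_n .
\label{eq:f}
\end{equation}
We write $\|x\|$ for the distance from a real number $x$ to the nearest integer.

(a) We adjust the time successively on each shorter scale, in the spirit of the recursion of
Knospe and Schmidt~\cite{Knospe}. Let $t_j=lT_j$. For $n=j-1,\dots,1$ let $t_n$ be a multiple
of $T_n$ nearest to $t_{n+1}$, and let $t$ be a multiple of $2\pi N$ nearest to $t_1$. Then
$t=(l+o(1))T_j$. Moreover $\|t/T_1\|=O(\ep)$, and $\|t/T_n\|=O(1/R)$ for $2\le n\le j$.
Newton's interpolation formula reads
\[
f(m_0+s)-f(m_0)=\sum_{n=1}^j\binom sn D^nf(m_0)+\binom s{j+1}f^{(j+1)}(\xi).
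\]
For integer $s$ the binomial coefficients are integers. For fixed $B$ and $|s|\le B\sigma$ it
follows that
\[
\|f(m_0+s)-f(m_0)\|=O\!\left(\ep\sigma+\frac{\sigma^j}{R}+\frac{l\sigma^{j+1}}{R}\right)\to0 .
\]
By (\ref{eq:packet}) the weight of $|s|>B\sigma$ is at most $C_0/B$. Hence
$\liminf|A(t)|\ge1-2C_0/B$ for every $B$.

(b) Since $R$ grows at least like a power of $1/\hbar$, we have $t\ll T_n$ for some fixed $n$.
Pass to a subsequence on which each ratio $t/T_n$ has a limit in $[0,\infty]$, and let $j\ge1$
be the least index with $t\ll T_{j+1}$.

As $|A(t)|\to1$, there are real numbers $\beta$ such that $\sum\rho_m\|f(m)-\beta\|\to0$. Fix
$n$ and let $d$ be an integer with $1\le d\le\sigma/(2C_0n^2)$. Put
$\tilde\rho_m=\min_{0\le i\le n}\rho_{m+id}$. The first condition in (\ref{eq:packet}) gives
$\sum\tilde\rho_m\ge1-n^2dC_0/\sigma\ge1/2$. By the second, at least $1/4$ of this weight lies
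in $|m-m_0|\le4C_0\sigma$. If $D_d$ is the difference with step $d$, then
\[
\sum_m\tilde\rho_m\|D_d^nf(m)\|\le2^n\sum_m\rho_m\|f(m)-\beta\|\to0 .
\]
Consequently
\begin{equation}
\|D_d^nf(m)\|\to0\quad\text{for some }m=m_0+O(\sigma).
\label{eq:diff}
\end{equation}

We claim that $\sigma^{j+1}t/T_{j+1}\to0$. Otherwise this quantity is bounded below on a
subsequence. Take $n=j+1$ and $d=\lfloor\eta(T_n/t)^{1/n}\rfloor$ with a small fixed $\eta$.
Then $d\to\infty$ and $d$ lies in the permitted range. By (\ref{eq:f}),
$|D_d^nf(m)|\asymp d^nt/T_n\asymp\eta^n$, with constants independent of $\eta$. For small $\eta$
this lies between a positive constant and $1/2$, contrary to (\ref{eq:diff}).

The claim shows that $D^jf(m)=D^jf(m_0)+o(1)$ for $m=m_0+O(\sigma)$. Now (\ref{eq:diff}) with
$n=j$ and $d=1$ gives $t/T_j=l+o(1)$ for an integer $l\ge0$. If $l=0$ along a subsequence, the
minimality of $j$ forces $j=1$, and $t\ll T_1$. Otherwise
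$l\sigma^{j+1}/R\asymp\sigma^{j+1}t/T_{j+1}\to0$.

(c) Fix $\eta>0$ and let $s=\lfloor\eta\sigma\rfloor$. A shift of the weights by fewer than $s$
steps changes them by at most $C_0\eta$ in $\ell^1$. Averaging over these shifts gives
\[
|A(t)|\le\sum_m\rho_m\left|\frac1s\sum_{0\le n<s}e^{2\pi if(m+n)}\right|+C_0\eta+O(\hbar).
\]
If $T_j/\sigma^j\ll t\ll T_j$, Lemma~\ref{lem:vdc} applies to each inner sum with
$\mu\asymp t/T_j$. Since $\eta$ is arbitrary, $A(t)\to0$.

Now let $\sigma^{j+1}\gg R$ and $t\gg T_j/\sigma^j$. From any sequence extract a subsequence as
in (b), and let $n\ge j$ be the least index with $t\ll T_n$. If $n=j$, the case just proved
applies. If $n>j$, then $t\ge cT_{n-1}$ with $c>0$, so
$t\sigma^n/T_n\ge c'\sigma^n/R\to\infty$. The same case then applies with $n$ in place of $j$.
\end{proof}

\subsection{Coherent states}

The following consequence does not refer to the states $u_m$.

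\begin{corollary}
Suppose that $\lambda\gg\hbar$, in addition to (\ref{eq:range}). Fix a point $(\theta_0,P_0)$
off the separatrix with $P_0\neq0$. Let
$\psi=(\pi\hbar)^{-1/4}e^{-(z-z_0)^2/2\hbar+ip_0z/\hbar}$, where $(z_0,p_0)$ has angle $\theta_0$
and action $I_N+\ep P_0$. Then, for every $L$, we have $\langle\psi|U(t)\psi\rangle\to0$ at all
observation times $t\gg1$.
\end{corollary}

\begin{proof}
Choose $\Lambda$ with the orbit of $(\theta_0,P_0)$ in its interior. For every symbol $b$ we
have $[\Op_\hbar(b)-b(z_0,p_0)]\psi=O(\sqrt\hbar)$. Put $v=e^{-in_*\theta}F_1^*\psi$. By
(\ref{eq:egorov}), $\sin(\theta-\theta_0)v=O(\sqrt\hbar)$, and $v$ concentrates at
$(\theta_0,P_0)$, its spread in $P$ being of order $\sqrt\hbar/\ep\to0$. Let $\chi(\varphi,J)$
be a cutoff with small support, equal to one near the image of this point. The Fourier
coefficients of $c=\Op_h(\chi)F_2^*v$ are negligible for $m/R\notin\Lambda$, and
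$\psi=\sum c_mu_m+o(1)$.

Let $\Theta$ be the real symbol into which $F_2$ transforms $\sin(\theta-\theta_0)$. Since
$h\ll\sqrt\hbar$, we have $\Op_h(\Theta)c=O(\sqrt\hbar)$. At the center of the packet
$\partial\theta/\partial\varphi=P_0/(\nu G')\neq0$. Near the support of $\chi$ the zeros of
$\Theta$ therefore form a graph $\varphi=\gamma(J)$, and $e^{i\varphi}-e^{i\gamma(J)}$ is the
product of $\Theta$ and a symbol. It follows that
\[
\sum_m\left|c_{m-1}-e^{i\gamma(m/R)}c_m\right|^2=O(\hbar).
\]
By the Cauchy--Schwarz inequality, the normalized weights satisfy the first condition in
(\ref{eq:packet}) with $\sigma=\hbar^{-1/2}$. We have $\sigma\ll R\ll\sigma^3$ and
$T_2/\sigma^2\asymp1$. Theorem~\ref{th:main}(c) with $j=2$ completes the proof.
\end{proof}

This is a statement about the overlap with the initial state as $\hbar\to0$. It does not exclude
partial revivals at a moderate value of $\hbar$.

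\section{Interdependence of the Classical Period and the Revival Time}

Formulas for physical times in this section hold with relative error $O(\delta)$.

\subsection{A law for the whole resonance zone}

Both (\ref{eq:in}) and (\ref{eq:out}) satisfy the Picard--Fuchs equation of the pendulum,
\begin{equation}
4(G^2-1)\frac{d^2J}{dG^2}+J=0,
\label{eq:pf}
\end{equation}
as one checks from $dK/d\kappa=[E-(1-\kappa^2)K]/\kappa(1-\kappa^2)$. For the inverse function
it reads $4(G^2-1)G''=JG'^3$. Substituting Eq.~(\ref{eq:Tj}) we obtain
\begin{equation}
T_\lambda^{(Q)}=\frac{2\left|(\cE_{m_0}-\cE_*)^2-\lambda^2V^2\right|}{\pi^2\hbar^2m_0}
\left(T_\lambda^{(cl)}\right)^3 .
\label{eq:cubic}
\end{equation}
This law has the same form inside and outside the islands.

\subsection{Outside the islands}

As in Ref.~\cite{Saif}, let $\omega=H_0'(I_N\pm\ep J)$ be the undriven frequency at the same
action, and put $T_0^{(cl)}=2\pi/\omega$, $T_0^{(Q)}=4\pi/\hbar|\zeta|$ and
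$\Delta=(1-1/N\omega)^{-1}$. Since $|\omega-1/N|=|\zeta|\ep J[1+O(\ep)]$, Eq.~(\ref{eq:Tj})
becomes
\begin{equation}
T_\lambda^{(cl)}=x\,|\Delta|\,T_0^{(cl)},\quad T_\lambda^{(Q)}=y\,T_0^{(Q)},\qquad
x=\frac{J}{G'}=\frac{4EK}{\pi^2},\quad y=\frac1{G''}=\frac{4(1-\kappa^2)K^3}{\pi^2E}.
\label{eq:xy}
\end{equation}
For large $J$ one finds $x=1+\alpha+O(\alpha^2)$ and $y=1-3\alpha+O(\alpha^2)$, where
$\alpha=1/2J^4\simeq\frac12(\lambda V\zeta\Delta^2/\omega^2)^2$. The first order terms are those
of Ref.~\cite{Saif} for weak nonlinearity, and the interdependence found there is $3x+y=4$.

\begin{theorem}\label{th:ineq}
On every orbit outside the islands, $x>1$ and
\begin{equation}
4-3x<y<x^{-3}.
\end{equation}
\end{theorem}

\begin{proof}
Let a dot denote $d/dG$, and put $u=G^{-2}$ and $s=2G\dot J/J$. By (\ref{eq:pf}), $x=J\dot J$,
$y=4(G^2-1)\dot J^3/J$, and $w\equiv y/x=(1-u)s^2$. The same equation gives
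\begin{equation}
\dot x=\dot J^2(1-1/w),\qquad \dot y=\dot J^2(4s-3-w),
\label{eq:dots}
\end{equation}
and
\[
\mathcal D[s]\equiv4u\frac{ds}{du}-(s-1)^2-\frac u{1-u}=0 .
\]
The function $s$ is analytic at $u=0$, with value $1$. We compare it with
$s_+=(1-u)^{-1/4}$ and with the root $s_-\in[1,3/2)$ of $(1-u)s_-^2+2s_-=3$. For $0<u<1$,
\[
\mathcal D[s_+]=s_+(s_+-1)(s_+^3-1)>0,\qquad
\mathcal D[s_-]=-\frac{6s_-^2(s_--1)^2}{(3-s_-)(3-2s_-)}<0 .
\]
The differences $d_\pm=s_\pm-s$ vanish at $u=0$ and obey
$4u\,\partial_ud_\pm=(s_\pm+s-2)d_\pm+\mathcal D[s_\pm]$. The coefficient $(s_\pm+s-2)/4u$ is
bounded at $u=0$, so $d_\pm$ has the sign of $\mathcal D[s_\pm]$. Hence $1<s_-<s<s_+$, which gives
$s^2w<1$ and $w+2s>3$.

In particular $w<1$, so $\dot x<0$. The inequality $w+3/w\ge4w^{-1/2}$ and
Eq.~(\ref{eq:dots}) give
\[
3\dot x+\dot y\le4\dot J^2(s-w^{-1/2})<0,\qquad
\frac{d}{dG}\ln(x^3y)=\frac{2\dot J^2}{y}(w+2s-3)>0 .
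\]
Since $x,y\to1$ as $G\to\infty$, the three inequalities follow.
\end{proof}

Outside the islands the modulation therefore always lengthens the classical period and shortens
the revival time. The linear relation would make the revival time negative for $x>4/3$. By
Eq.~(\ref{eq:xy}), $y$ stays positive and tends to zero as $x\to\infty$.

\subsection{Inside the islands}

Equations (\ref{eq:in}), (\ref{eq:Tj}) and (\ref{eq:pf}) give
\begin{equation}
T_\lambda^{(cl)}=\frac{4K}{N\sqrt{\lambda V|\zeta|}},\qquad
T_\lambda^{(Q)}=\frac{16\kappa^2(1-\kappa^2)K^3}{\pi^2\left[E-(1-\kappa^2)K\right]}\,
\frac{T_0^{(Q)}}{N^2}.
\end{equation}
The last expression tends to $8T_0^{(Q)}/N^2$ at the center, in agreement with the factor $8$
found for the pendulum in Ref.~\cite{DR}. By Theorem~\ref{th:sign}, the leading term of every
$T_j$ with $j\ge2$ decreases strictly toward the separatrix, from either side. For $j=2,3$ this
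trend was seen in the expansions and numerical data of Ref.~\cite{DR}.

\section{Recurrences in Power Law Potentials}

Let $V_1=V_0|z|^k$ with $V_0>0$ and an even integer $k\ge4$, and let $W=z$. Scaling gives
$H_0(I)\propto I^{2k/(k+2)}$, so each $N$ has one resonant action. With $r=I_N/\hbar$ and
$E_r=H_0(I_N)$,
\begin{equation}
\zeta=\frac{k-2}{(k+2)NI_N},\qquad T_0^{(Q)}=4\pi Nr\,\frac{k+2}{k-2},\qquad
R=\frac{(k+2)\,r}{\nu}\left[\frac{\lambda V}{2k(k-2)E_r}\right]^{1/2}.
\label{eq:pl}
\end{equation}
Our results apply whenever $V\ne0$. This holds at the primary resonance $N=1$ for every such
$k$, because $z$ has the sign of the cosine of the angle measured from the right turning point.

Outside the islands, Eq.~(\ref{eq:xy}) and Theorem~\ref{th:ineq} give, to leading order in
$\delta$,
\begin{equation}
T_\lambda^{(Q)}=C_k\,\frac{(1-\kappa^2)K^2}{E^2}\,T_\lambda^{(cl)},\qquad
4T_0^{(Q)}-3C_kT_\lambda^{(cl)}<T_\lambda^{(Q)}<C_kT_\lambda^{(cl)},
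\end{equation}
where $C_k=2r(k+2)/[(k-2)|\Delta|]$. The two expressions that Ref.~\cite{Saif} gives for weak and
for strong nonlinearity thus bound the revival time from below and from above.

By Eqs.~(\ref{eq:crit}) and (\ref{eq:pl}), the threshold for a recurrence of order $j$ is
\begin{equation}
\sigma\sim\left(r\sqrt{\lambda V/E_r}\right)^{1/(j+1)} .
\end{equation}
The exponent $k$ affects only the constant in this threshold.

The reduction of Sec.~III uses the smoothness of the potential along the orbit, so it does not
cover other exponents $k$ or hard walls. We have also not treated packets on the separatrix,
resonances that hold only a few levels, or a modulation that stays fixed as $\hbar\to0$.

\end{document}
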